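\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,bm,bbm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\xx}{\bm{x}}
\newcommand{\yy}{\bm{y}}
\newcommand{\Ind}{\mathbbm{1}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\hh}{\mathbf{h}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Variation of the greedy algorithm]{Summability methods and the variation of the greedy algorithm in superreflexive spaces}
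\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quasi-greedy bases are those for which the Thresholding Greedy Algorithm converges. Using de la Vall\'ee-Poussin means of greedy sums, we prove that in a superreflexive space the greedy sums of such a basis have bounded $q$-variation for some $q<\infty$. It follows that the coefficient transform is bounded into the Lorentz space $d_q$ of the lower democracy function. This solves Problem~7 in the list of Albiac, Ansorena and Temlyakov. Both conclusions characterize superreflexivity through finite representability. In UMD spaces, logarithmic means give an exponent $q$ that is linear in the quasi-greedy constant, and this growth is optimal already in Hilbert space.
\end{abstract}

\maketitle

\section{Introduction}

Given a basis $\XB=(\xx_n)_{n\in\NN}$ of a Banach space $\XX$, the \emph{Thresholding Greedy Algorithm} (TGA) approximates $f\in\XX$ by the sum $G_m(f)$ of the $m$ terms of its expansion with the largest coefficients. S.~V.~Konyagin and V.~N.~Temlyakov \cite{KT} called a basis \emph{quasi-greedy} when
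$$\|G_m(f)\|\le K\|f\|,\qquad \forall m\in\NN,\ \forall f\in\XX,$$
and P.~Wojtaszczyk \cite{Wo} showed that this happens exactly when $G_m(f)\to f$ for every $f$.

Quasi-greediness also limits the size of the coefficients. Let $\varphi_l$ and $\varphi_u$ be the lower and upper democracy functions of a quasi-greedy basis. Then $\XX$ lies between two Lorentz sequence spaces (see \cite[Section 9]{AABW}):
$$d_1(\varphi_u)\hookrightarrow\XX\hookrightarrow d_\infty(\varphi_l).$$
For Schauder bases of superreflexive spaces, the theorems of V.~I.~Gurari\u{\i} and N.~I.~Gurari\u{\i} \cite{GG} and of R.~C.~James \cite{J} improve the trivial $\ell_1$ and $\ell_\infty$ estimates to $\ell_r$ and $\ell_q$ estimates with $1<r\le q<\infty$. In that spirit, J.~L.~Ansorena, G.~Bello and P.~Wojtaszczyk \cite{ABW} proved that, for a quasi-greedy basis of a superreflexive space, $d_1(\varphi_u)$ can be replaced by $d_r(\varphi_u)$ for some $r>1$. For almost greedy bases they improved the other embedding too, by duality. The second embedding was also known to improve for unconditional bases (see \cite[Section 5]{AAT}). The general case is one of the twenty-five problems collected by F.~Albiac, J.~L.~Ansorena and V.~N.~Temlyakov.

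\medskip
\noindent\textbf{Problem} (\cite[Problem 7]{AAT})\textbf{.} If $\XB$ is a quasi-greedy basis of a superreflexive space $\XX$, is the coefficient transform bounded from $\XX$ into $d_q(\varphi_l)$ for some $q<\infty$?
\medskip

Other problems on that list have been settled recently (see, for instance, \cite{AABB,MA}), but to our knowledge this one has remained open. Duality is not available here: we will see that the dual of such a basis need not even be unconditional for constant coefficients.

In this paper we answer the problem in the affirmative, by proving a stronger statement about the algorithm itself. There are $q<\infty$ and $C>0$ such that
\begin{equation}\label{intro}
\Big(\sum_{j}\|G_{m_j}(f)-G_{m_{j-1}}(f)\|^q\Big)^{1/q}\le C\|f\|
\end{equation}
for all $f\in\XX$ and all $m_0<m_1<\cdots$. In particular, the algorithm makes at most $(C/\epsilon)^q$ successive moves of length $\epsilon\|f\|$ or more.

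Our method comes from the work of M.~Berasategui, P.~M.~Bern\'a, S.~J.~Dilworth and D.~Kutzarova \cite{BBDK}, who introduced the Ces\`aro and de la Vall\'ee-Poussin means of greedy sums. In their arguments, such a mean changes the coefficients so slowly that a window of the expansion can be recovered from it. Blocks of bounded oscillation are treated by partial unconditionality, and the remaining ones by geometric decay. We apply this idea to means taken along dyadic thresholds. The difference between a de la Vall\'ee-Poussin mean and a Ces\`aro mean then respects the greedy order around its central block, so two greedy projections recover that block. These differences are also the increments of a martingale, and superreflexivity forces one of them to be small. Building a martingale from the averages of a sequence is a classical device in the theory of superreflexivity (see \cite{P2}).

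The paper is organized as follows. Section~\ref{defs} fixes the notation, and Section~\ref{tech} contains two lemmas on quasi-greedy bases of arbitrary spaces. In Section~\ref{variation} we prove \eqref{intro}, also for the weak greedy algorithm, with an explicit exponent that is of order $K$ in UMD spaces. In Section~\ref{lorentz} we solve the problem and estimate the conditionality constants. Section~\ref{optimal} shows that superreflexivity is necessary and that the order $K$ is optimal, and gives the example on dual bases. We close with two questions.

\section{Main definitions and notation}\label{defs}

Banach spaces are real or complex. A \emph{basis} of $\XX$ is a sequence $\XB=(\xx_n)_{n\in\NN}$ with dense span that has biorthogonal functionals $(\xx_n^*)_{n\in\NN}$ and satisfies
$$\alpha_1:=\sup_n\|\xx_n\|<\infty,\qquad \alpha_2:=\sup_n\|\xx_n^*\|<\infty .$$
We do not assume that it is a Schauder basis. When $f\in\XX$ is fixed we write $a_n=\xx_n^*(f)$, so that $(a_n)\in c_0$, and $\supp(f)=\{n:a_n\ne0\}$. We denote by $\varepsilon(f)$ the sequence of signs of the $a_n$. For a finite set $A$ and unimodular scalars $\varepsilon=(\varepsilon_n)$, put
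$$P_A(f)=\sum_{n\in A}a_n\xx_n,\qquad \Ind_{\varepsilon,A}=\sum_{n\in A}\varepsilon_n\xx_n .$$

\subsection{The TGA and its variation}
Let $0<t\le1$. A finite set $A$ is a \emph{$t$-greedy set} of $f$ if $|a_n|\ge t|a_j|$ for all $n\in A$ and $j\notin A$. When $t=1$ we call it a \emph{greedy set}, and $P_A(f)$ a \emph{greedy projection}.

\begin{defi}
A basis is \emph{$K$-quasi-greedy} if $\|P_A(f)\|\le K\|f\|$ for every $f$ and every greedy set $A$ of $f$.
\end{defi}

\begin{defi}
The TGA has \emph{bounded $q$-variation} if there is $C>0$ such that
\begin{equation}\label{var}
\Big(\sum_{j=1}^J\|P_{E_j}(f)-P_{E_{j-1}}(f)\|^q\Big)^{1/q}\le C\|f\|
\end{equation}
for every $f$ and every chain $E_0\subset\dots\subset E_J$ of greedy sets of $f$.
\end{defi}

Given $f\in\XX$ and $k\in\ZZ$, we set
$$A_k=\{n:|a_n|>2^{-k}\},\qquad B_k=A_k\setminus A_{k-1},\qquad T_k=P_{A_k}(f),\qquad u_k=P_{B_k}(f).$$
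Each $A_k$ is a greedy set of $f$, and $u_k=T_k-T_{k-1}$. For integers $i\le j$, let
$$\omega(i,j)=\max\{\|T_{k'}-T_k\|: i\le k\le k'\le j\}.$$
This quantity increases with the interval $[i,j]$. If the basis is $K$-quasi-greedy, it is at most $2K\|f\|$.

\subsection{Democracy and Lorentz spaces}
The democracy functions of $\XB$ are
$$\varphi(m)=\varphi_l(m)=\inf_{|A|\ge m,\,\varepsilon}\|\Ind_{\varepsilon,A}\|,\qquad \varphi_u(m)=\sup_{|A|\le m,\,\varepsilon}\|\Ind_{\varepsilon,A}\|,$$
with $\varphi(0)=0$. A quasi-greedy basis is \emph{almost greedy} if and only if $\varphi_u\approx\varphi_l$ (see \cite{DKKT}). Let $(\tilde a_n)$ be the non-increasing rearrangement of $(|a_n|)$. As in \cite{AAT}, for $1\le q<\infty$ we put
$$\|f\|_{d_q(\varphi)}=\Big(\sum_{n=1}^\infty \tilde a_n^{\,q}\,\varphi(n)^{q-1}\big(\varphi(n)-\varphi(n-1)\big)\Big)^{1/q}.$$
We never assume that $\varphi$ is doubling. If $f$ has finite support, the mean value theorem and summation by parts give
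\begin{equation}\label{lower}
q\,\|f\|_{d_q(\varphi)}^q\ge\sum_{n=1}^\infty(\tilde a_n^{\,q}-\tilde a_{n+1}^{\,q})\varphi(n)^q .
\end{equation}

\subsection{Superreflexive and UMD spaces}
A space $\YY$ is \emph{crudely finitely representable} in $\XX$ if, for some $C$, all its finite-dimensional subspaces are $C$-isomorphic to subspaces of $\XX$. It is \emph{finitely representable} in $\XX$ if every $C>1$ works. The space $\XX$ is \emph{superreflexive} if every space finitely representable in it is reflexive.

By Pisier's theorem \cite{P1}, $\XX$ is superreflexive if and only if there are $2\le s<\infty$ and $\cc\ge1$ such that
\begin{equation}\label{pisier}
\sum_{j=1}^d\mathbb E\|M_j-M_{j-1}\|^s\le \cc^s\,\mathbb E\|M_d\|^s
\end{equation}
for every $\XX$-valued martingale $(M_j)_{j=0}^d$ on a finite probability space. This condition passes to the spaces crudely finitely representable in $\XX$.

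The space $\XX$ is a \emph{UMD space} if and only if the Hilbert transform $H$ is bounded on $L_2(\mathbb R;\XX)$. In that case we denote its norm by $\hh\ge1$. UMD spaces are superreflexive, and they include $L_p$ for $1<p<\infty$ (see \cite{HNVW,P2}).

For a superreflexive space $\XX$ we fix $s$ and $\cc$ as in \eqref{pisier}. Given $K\ge1$, we define
\begin{equation}\label{q0}
d=\begin{cases}\lceil 73\,\hh K\rceil&\text{if $\XX$ is a UMD space},\\ \lceil(8\cc K)^s\rceil&\text{otherwise},\end{cases}
\qquad q_0(\XX,K)=\max\{s,d+2\}.
\end{equation}
In a Hilbert space we may take $s=2$ and $\cc=\hh=1$, so that $q_0<76K$.

\section{Some technical results}\label{tech}

In this section, $\XB$ is a $K$-quasi-greedy basis of an arbitrary Banach space and $f\in\XX$ is fixed. The first lemma is standard (see \cite{DKKT,Wo}). We prove it to fix the constants.

\begin{lemma}\label{flat}
For every $k\in\ZZ$ and all scalars $|c_n|\le1$,
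$$2^{-k}\|\Ind_{\varepsilon(f),B_k}\|\le2K\|u_k\|,\qquad \Big\|\sum_{n\in B_k}c_na_n\xx_n\Big\|\le16K^2\|u_k\|.$$
\end{lemma}

\begin{proof}
List $B_k=\{n_1,\dots,n_r\}$ by non-increasing modulus of the coefficients. The partial sums $S_j=\sum_{i\le j}a_{n_i}\xx_{n_i}$ are greedy projections of $u_k$. The numbers $\mu_j=2^{-k}/|a_{n_j}|$ are non-decreasing and lie in $[1/2,1]$. Hence the first bound follows from
$$2^{-k}\Ind_{\varepsilon(f),B_k}=\mu_rS_r-\sum_{j<r}(\mu_{j+1}-\mu_j)S_j .$$

Every subset of $B_k$ is a greedy set of $\Ind_{\varepsilon(f),B_k}$. By convexity, multiplying the coefficients of this vector by numbers in $[0,1]$ multiplies its norm by at most $K$. For scalars of modulus at most one, the factor is at most $4K$. Since $|c_na_n|\le2^{1-k}$ on $B_k$, the second bound follows from the first.
\end{proof}

The next lemma recovers a block from a mean of greedy sums. Its point is that the weights may increase, as long as the decay of the coefficients compensates for it.

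\begin{lemma}\label{means}
Let $k_0<\dots<k_N$ be integers and let $1\le m\le N$ satisfy $k_m\ge k_{m-1}+2$. Let $\lambda_1,\dots,\lambda_N$ be positive numbers such that
\begin{equation}\label{slow}
\lambda_l\ge2^{l-m-1}\lambda_m\quad\forall\, l<m,\qquad\qquad \lambda_l\le\lambda_m\quad\forall\, l>m .
\end{equation}
Then $V=\sum_{l=1}^N\lambda_l(T_{k_l}-T_{k_{l-1}})$ satisfies
$$\lambda_m\,\omega(k_{m-1}+2,k_m)\le2K\|V\|.$$
\end{lemma}

\begin{proof}
We have $\xx_n^*(V)=\lambda_la_n$ for $n\in D_l:=A_{k_l}\setminus A_{k_{l-1}}$, and the other coefficients of $V$ vanish. Fix $k$ with $k_{m-1}+2\le k\le k_m$.

If $n\in D_l$ and $l<m$, then $k_l\le k_{m-1}-(m-1-l)$, so
$$|\xx_n^*(V)|>2^{l-m-1}\lambda_m\,2^{m-1-l}\,2^{-k_{m-1}}=\lambda_m2^{-k_{m-1}-2}\ge\lambda_m2^{-k}.$$
If $n\in D_l$ and $l>m$, then $|\xx_n^*(V)|\le\lambda_m2^{-k_m}\le\lambda_m2^{-k}$. If $n\in D_m$, then $|\xx_n^*(V)|>\lambda_m2^{-k}$ exactly when $n\in A_k$. Therefore
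$$A_k\setminus A_{k_0}=\{n:|\xx_n^*(V)|>\lambda_m2^{-k}\},$$
and this is a greedy set of $V$. Thus, for $k_{m-1}+2\le k\le k'\le k_m$, the vector
$$\lambda_m(T_{k'}-T_k)=P_{A_{k'}\setminus A_{k_0}}(V)-P_{A_k\setminus A_{k_0}}(V)$$
is a difference of two greedy projections of $V$.
\end{proof}

\section{Quasi-greedy bases and bounded variation}\label{variation}

Throughout this section and the next, $\XB$ is a $K$-quasi-greedy basis of a superreflexive space $\XX$, and $d$ and $q_0$ are given by \eqref{q0}. We first show that, among sufficiently many consecutive stretches of the algorithm, one has at most half the diameter of the whole.

\begin{proposition}\label{half}
Let $R=2^{d+2}$. For every $f\in\XX$ and all integers $i_0<\dots<i_R$,
$$\min_{1\le r\le R}\omega(i_{r-1},i_r)\le\tfrac12\,\omega(i_0,i_R).$$
\end{proposition}

\begin{proof}
Write $\omega=\omega(i_0,i_R)$ and suppose that $\omega(i_{r-1},i_r)>\omega/2$ for every $r$. In particular, $\omega>0$. Let $N=2^d$ and put
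$$k_l=i_{3l},\qquad z_l=T_{k_l}-T_{k_0}\quad(0\le l\le N),\qquad w_l=z_l-z_{l-1}\quad(1\le l\le N).$$
Then $\|z_l\|\le\omega$. Since $k_{l-1}+2\le i_{3l-1}$, we also have
\begin{equation}\label{big}
\omega(k_{l-1}+2,k_l)>\omega/2,\qquad\forall\,1\le l\le N .
\end{equation}

\emph{Case 1: $d=\lceil(8\cc K)^s\rceil$.} We use de la Vall\'ee-Poussin means. Give $\{0,\dots,N-1\}$ the uniform probability. For $0\le j\le d$, let $M_j$ be the conditional expectation of $l\mapsto z_l$ with respect to the partition into $2^j$ intervals of equal length.

Let $\{p,\dots,p+2n-1\}$ be an atom of the partition of order $j-1$, and consider the Ces\`aro means $C_i=(z_p+\dots+z_{p+i-1})/i$. On this atom $M_j-M_{j-1}=\pm V/2$, where
$$V=(2C_{2n}-C_n)-C_n=\sum_{l=1}^{2n-1}\frac{\min\{l,2n-l\}}{n}\,w_{p+l}.$$
For $1\le l\le n$ we have $n/l\le n-l+1\le2^{n-l}$. So these weights satisfy \eqref{slow} with $m=n$ and $\lambda_m=1$. Lemma~\ref{means}, applied to $k_p<\dots<k_{p+2n-1}$, and \eqref{big} give $\|V\|>\omega/(4K)$. Hence $\|M_j-M_{j-1}\|>\omega/(8K)$ at every point, for every $1\le j\le d$. By \eqref{pisier},
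$$d\Big(\frac{\omega}{8K}\Big)^s<\cc^s\omega^s,$$
which contradicts the choice of $d$.

\emph{Case 2: $\XX$ is a UMD space and $d=\lceil73\,\hh K\rceil$.} We use logarithmic means. Let $F=\sum_{l=1}^Nw_l\chi_{[l,N+1)}$. This function equals $z_l$ on $[l,l+1)$ for $1\le l\le N$ and vanishes elsewhere, so $\|F\|_{L_2}\le\omega\sqrt N$. For non-integer $\tau<N+1$,
$$-\pi\,HF(\tau)=\sum_{l=1}^N\lambda_lw_l,\qquad \lambda_l=\log\frac{N+1-\tau}{|\tau-l|}.$$
Take $\tau=m+\theta$, where $m$ is an integer with $1\le m\le N/4$ and $1/4\le\theta\le1/2$. Then $N+1-\tau>3N/4$, so $\lambda_m\ge\log N$. We check \eqref{slow}.

If $l>m$, then $\theta\le l-\tau<N+1-\tau$, whence $0<\lambda_l\le\lambda_m$. If $l=m-j$ with $j\ge1$, then $\tau-l<N/4$, whence $\lambda_l\ge\log2$. Consequently,
$$\lambda_m=\lambda_l+\log(1+j/\theta)\le\lambda_l\big(1+\log_2(1+4j)\big)\le(j+3)\lambda_l\le2^{j+1}\lambda_l .$$

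By Lemma~\ref{means} and \eqref{big}, $\pi\|HF(\tau)\|>\omega\log N/(4K)$ for all these $\tau$. They form a set of measure $N/16$. Thus
$$\frac{\sqrt N}{4}\cdot\frac{\omega\log N}{4K}\le\pi\,\hh\,\omega\sqrt N .$$
This gives $d\le16\pi\hh K/\log2<73\,\hh K$, again a contradiction.
\end{proof}

Iterating the proposition, we obtain the variation estimate along dyadic thresholds.

\begin{lemma}\label{dyadic}
For each $q>d+2$ there is $C_q$, depending only on $q$, $d$ and $K$, such that
$$\Big(\sum_{r=1}^J\|T_{k_r'}-T_{k_r}\|^q\Big)^{1/q}\le C_q\|f\|$$
for all $f\in\XX$ and all integers $k_1<k_1'\le k_2<k_2'\le\dots\le k_J<k_J'$. In particular,
\begin{equation}\label{levels}
\Big(\sum_{k\in\ZZ}\|u_k\|^q\Big)^{1/q}\le C_q\|f\|.
\end{equation}
\end{lemma}

\begin{proof}
Consider $R^j$ consecutive intervals $[i_{r-1},i_r]$. Group them into $R$ runs of $R^{j-1}$ intervals each, and apply Proposition~\ref{half} to the runs. Repeat this inside the run that it provides. After $j$ steps we find $r$ such that $\omega(i_{r-1},i_r)\le2^{-j}\cdot2K\|f\|$.

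Now take any $n$ of the intervals $[k_r,k_r']$, and choose $j$ with $R^j\le n<R^{j+1}$. Keep $R^j$ of them and enlarge these to consecutive intervals. By the previous paragraph, one of the $n$ intervals satisfies
$$\|T_{k_r'}-T_{k_r}\|\le2^{1-j}K\|f\|\le4Kn^{-1/(d+2)}\|f\|.$$
So the $n$-th largest increment obeys this bound. The lemma follows, with $C_q^q=(4K)^q\sum_nn^{-q/(d+2)}$.
\end{proof}

To pass to arbitrary greedy sets, we separate long and short increments, as is customary for variational inequalities in harmonic analysis (see \cite{JSW}).

\begin{thm}\label{main}
Let $\XB$ be a $K$-quasi-greedy basis of a superreflexive space $\XX$, and let $q>q_0(\XX,K)$ and $0<t\le1$. There is $C=C(\XX,K,q,t)$ such that \eqref{var} holds for every $f\in\XX$ and every chain $E_0\subset\dots\subset E_J$ of $t$-greedy sets of $f$. In particular, the TGA has bounded $q$-variation.
\end{thm}

\begin{proof}
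Let $\nu=1+\lceil\log_2(1/t)\rceil$. There are integers $k_0\le\dots\le k_J$ such that
\begin{equation}\label{sandwich}
A_{k_j}\subset E_j\cap\supp(f)\subset A_{k_j+\nu}.
\end{equation}
Indeed, let $b_j=\sup_{n\notin E_j}|a_n|$. If $b_j>0$, define $k_j$ by $2^{-k_j-1}<b_j\le2^{-k_j}$. Then $A_{k_j}\subset E_j$, and $|a_n|\ge tb_j>2^{-k_j-\nu}$ on $E_j$. For the indices with $b_j=0$, use one integer $k$, larger than those already chosen, for which $A_k=\supp(f)$.

Put $D_j=E_j\setminus E_{j-1}$ and
$$\Gamma_j=\ZZ\cap\big((k_{j-1},k_{j-1}+\nu]\cup(k_j,k_j+\nu]\big).$$
By \eqref{sandwich}, $D_j$ contains $B_k$ when $k_{j-1}+\nu<k\le k_j$. Any other $B_k$ that meets $D_j$ has $k\in\Gamma_j$. Therefore
$$P_{D_j}(f)=v_j+\sum_{k\in\Gamma_j}P_{D_j\cap B_k}(f),$$
where $v_j=T_{k_j}-T_{k_{j-1}+\nu}$ if $k_{j-1}+\nu<k_j$, and $v_j=0$ otherwise. Lemma~\ref{dyadic} gives $(\sum_j\|v_j\|^q)^{1/q}\le C_q\|f\|$.

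For fixed $k$, the sets $D_j\cap B_k$ are pairwise disjoint. Apply \eqref{pisier} to a sum with independent random signs $\eta_j$, and then use Lemma~\ref{flat}. Since $q\ge s$, we get
$$\Big(\sum_j\|P_{D_j\cap B_k}(f)\|^q\Big)^{1/q}\le\cc\Big(\mathbb E\Big\|\sum_j\eta_jP_{D_j\cap B_k}(f)\Big\|^s\Big)^{1/s}\le16\,\cc K^2\|u_k\|.$$
As $|\Gamma_j|\le2\nu$, this and \eqref{levels} yield
$$\Big(\sum_j\Big\|\sum_{k\in\Gamma_j}P_{D_j\cap B_k}(f)\Big\|^q\Big)^{1/q}\le2\nu\Big(\sum_{k}\sum_j\|P_{D_j\cap B_k}(f)\|^q\Big)^{1/q}\le32\,\nu\cc K^2C_q\|f\|.$$
Hence \eqref{var} holds with $C=(1+32\,\nu\cc K^2)C_q$.
\end{proof}

\begin{remark}
Taking $E_0=\emptyset$ and $J=1$ in \eqref{var}, we see that bounded variation implies quasi-greediness. So a basis of a superreflexive space is quasi-greedy if and only if the TGA has bounded $q$-variation for some $q<\infty$.
\end{remark}

\section{Quasi-greedy bases and Lorentz spaces}\label{lorentz}

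We can now solve \cite[Problem 7]{AAT}. The estimate we obtain involves the actual greedy sets of $f$, and not only their cardinalities.

\begin{thm}\label{embedding}
Let $\XB$ be a $K$-quasi-greedy basis of a superreflexive space $\XX$, and let $q>q_0(\XX,K)$. For every $f\in\XX$,
$$\|f\|_{d_q(\varphi_l)}\le2\Big(\sum_{k\in\ZZ}\big(2^{-k}\|\Ind_{\varepsilon(f),A_k}\|\big)^q\Big)^{1/q}\le8KC_q\|f\|.$$
In particular, the coefficient transform is bounded from $\XX$ into $d_q(\varphi_l)$.
\end{thm}

\begin{proof}
Let $n_k=|A_k|$. If $n_{k-1}<n\le n_k$, then $\tilde a_n\le2^{1-k}$, and every $n$ with $\tilde a_n>0$ lies in one of these ranges. Since $\varphi$ is non-decreasing,
$$\|f\|_{d_q(\varphi)}^q\le\sum_k2^{(1-k)q}\varphi(n_k)^{q-1}\big(\varphi(n_k)-\varphi(n_{k-1})\big)\le2^q\sum_k\big(2^{-k}\varphi(n_k)\big)^q.$$
As $\varphi(n_k)\le\|\Ind_{\varepsilon(f),A_k}\|$, this is the first inequality.

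The set $A_k$ is the disjoint union of the sets $B_j$ with $j\le k$. So Lemma~\ref{flat} gives
$$2^{-k}\|\Ind_{\varepsilon(f),A_k}\|\le2K\sum_{j\le k}2^{j-k}\|u_j\|.$$
By Young's inequality and \eqref{levels}, the $\ell_q(\ZZ)$ norm of the right-hand side is at most $4KC_q\|f\|$.
\end{proof}

Together with the embedding from \cite{ABW} quoted in the introduction, this gives the following.

\begin{cor}
For every quasi-greedy basis of a superreflexive space $\XX$, there are $r>1$ and $q<\infty$ such that $d_r(\varphi_u)\hookrightarrow\XX\hookrightarrow d_q(\varphi_l)$, through the series transform and the coefficient transform respectively.
\end{cor}

Our second application concerns the conditionality constants $\mathbf k_m=\sup_{|A|\le m}\|P_A\|$. For quasi-greedy bases of superreflexive spaces it is known that $\mathbf k_m=O((\log m)^{1-\epsilon})$ for some $\epsilon>0$ \cite{GW,AAGHR}. In Hilbert space, the argument of \cite{GW} gives $\epsilon$ of order $K^{-2}$. We obtain the order $K^{-1}$ in every UMD space.

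\begin{cor}\label{cond}
Under the hypotheses of Theorem~\ref{embedding}, $\mathbf k_m=O((\log m)^{1-1/q})$. If $\XX$ is a UMD space, there is $c=c(\XX)>0$ such that $\mathbf k_m=O((\log m)^{1-c/K})$ for every $K$-quasi-greedy basis of $\XX$.
\end{cor}

\begin{proof}
Let $\|f\|=1$ and $|A|\le m$. Choose $k$ with $\alpha_2\le2^{-k}<2\alpha_2$, so that $A_k=\emptyset$, and let $J=1+\lceil\log_2m\rceil$. Outside $A_{k+J}$ we have $|a_n|\le\alpha_2/m$. By Lemma~\ref{flat}, H\"older's inequality and \eqref{levels},
$$\|P_A(f)\|\le\alpha_1\alpha_2+16K^2\sum_{j=k+1}^{k+J}\|u_j\|\le\alpha_1\alpha_2+16K^2C_qJ^{1-1/q}.$$
The last assertion follows from \eqref{q0}.
\end{proof}

\section{Optimality of the results}\label{optimal}

Our examples are instances of the construction of Dilworth, Kalton and Kutzarova \cite{DKK} (see also \cite{AADK}). We let the exponent vary from block to block and we need to track the constants, so we give the details.

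Let $(\yy_n)_{n\in\NN}$ be a normalized Schauder basis of a space $\YY$ with basis constant $\bb$, so that $\|\yy_n^*\|\le2\bb$. Let $p_n\in[3/2,2]$ be such that $np_n\in\NN$. Split $\NN$ into consecutive intervals $\sigma_n$ with $|\sigma_n|=2^{np_n}$. For $f=(f_j)\in c_{00}$, define
$$v_n=2^{-n}\chi_{\sigma_n},\qquad \beta_n(f)=\frac{2^n}{|\sigma_n|}\sum_{j\in\sigma_n}f_j,\qquad Q_nf=f\chi_{\sigma_n}-\beta_n(f)v_n .$$
Both $v_n$ and $\beta_n$ have norm one with respect to $\ell_{p_n}(\sigma_n)$, and $\beta_n(v_n)=1$. Let $\WW$ be the completion of $c_{00}$ under the norm
$$\|f\|=\Big(\sum_n\|Q_nf\|_{p_n}^2+\Big\|\sum_n\beta_n(f)\yy_n\Big\|_{\YY}^2\Big)^{1/2}.$$
Thus $\WW$ is isometric to the $\ell_2$-sum of $\YY$ and the subspaces $\ker\beta_n\subset\ell_{p_n}(\sigma_n)$, and $v_n$ corresponds to $\yy_n$. The unit vectors form a basis of $\WW$ whose coordinate functionals separate points.

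\begin{lemma}\label{dkk}
The unit vector basis of $\WW$ is $36\bb$-quasi-greedy. If $p_n=2$ for all $n$, it is almost greedy. In that case, if the TGA has bounded $q$-variation, or if the coefficient transform is bounded into $d_q(\varphi_l)$, then
\begin{equation}\label{test}
\inf_N N^{-1/q}\Big\|\sum_{n=1}^N\yy_n\Big\|>0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\|f\|=1$, let $A$ be a nonempty greedy set of $f$, and put $\tau=\min_{j\in A}|f_j|$. If $\tau=0$, then $P_A(f)=f$. Otherwise, let $\nu\ge0$ be the least integer with $2^{\nu+1}\tau\ge4\bb$, and let $S=\bigcup_{n\le\nu}\sigma_n$. We write
$$P_A(f)=P_S(f)-P_{S\setminus A}(f)+g,\qquad g=P_{A\setminus S}(f).$$
Clearly $\|P_S(f)\|\le\bb$. A vector supported in $\sigma_n$ has norm at most three times its $\ell_{p_n}$ norm. Also, $|f_j|\le\tau$ outside $A$, and $2^\nu\tau<4\bb$ if $\nu\ge1$. Therefore
$$\|P_{S\setminus A}(f)\|\le3\tau\sum_{n=1}^\nu2^n\le24\bb .$$

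For $n>\nu$ we have $2^{-n}|\beta_n(f)|\le\tau/2$. So $|g|\le2|Q_nf|$ on $\sigma_n$, which gives $(\sum_n\|Q_ng\|_{p_n}^2)^{1/2}\le4$ and $\|g\chi_{\sigma_n}\|_{p_n}\le2$. The nonzero coordinates of $g$ have modulus at least $\tau$, and $2^n\tau\ge2^{n-\nu+1}$. Hence
$$|\beta_n(g)|\le(2^n\tau)^{1-p_n}\|g\chi_{\sigma_n}\|_{p_n}^{p_n}\le4\cdot2^{-(n-\nu+1)/2}.$$
Summing over $n>\nu$, we obtain $\|g\|\le4+7$. Altogether, $\|P_A(f)\|\le36\bb$.

Now let $p_n=2$ for all $n$, and let $\rho=\|\Ind_{\varepsilon,A}\|$ with $A\neq\emptyset$. Apply the same splitting to $\Ind_{\varepsilon,A}/\rho$, for which $\tau=1/\rho$. It gives $|A\setminus S|\le4\rho^2$ and $|S|\le22\bb^2\rho^2$. So $\varphi_l(m)\ge\sqrt m/(6\bb)$. On the other hand,
$$\rho\le\sqrt{|A|}+\sum_n2^{-n}\min\{|A|,4^n\}\lesssim\sqrt{|A|}.$$
Thus the basis is almost greedy.

Finally, consider $F_N=\sum_{n\le N}v_n$, whose norm is $\|\sum_{n\le N}\yy_n\|$. The vectors $0,F_1,\dots,F_N$ are greedy projections of $F_N$, and their increments have norm one. Moreover, \eqref{lower} and the bound on $\varphi_l$ give $\|F_N\|_{d_q(\varphi_l)}^q\ge N/(2q(6\bb)^q)$. So either hypothesis implies \eqref{test}.
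\end{proof}

We first show that superreflexivity is the exact hypothesis. An analogous characterization in terms of conditionality constants was obtained in \cite{AAW}.

\begin{thm}\label{charac}
Let $\XX$ be an infinite-dimensional Banach space. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\XX$ is superreflexive.
\item[\rm(ii)] For every quasi-greedy basis of a space crudely finitely representable in $\XX$, the TGA has bounded $q$-variation for some $q<\infty$.
\item[\rm(iii)] For every quasi-greedy basis of such a space, the coefficient transform is bounded into $d_q(\varphi_l)$ for some $1\le q<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorems~\ref{main} and~\ref{embedding}, (i) implies (ii) and (iii).

If (i) fails, some nonreflexive space is finitely representable in $\XX$. By the theorem of Singer and Pe{\l}czy\'nski \cite{S,Pe}, every nonreflexive space contains a Schauder basic sequence $(\yy_n)$ with $\inf_n\|\yy_n\|>0$ and $\sup_N\|\sum_{n\le N}\yy_n\|<\infty$. Let $\YY$ be its closed span, with the equivalent norm
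$$\max\Big\{\frac{\|y\|}{\sup_n\|\yy_n\|},\ \sup_n|\yy_n^*(y)|\Big\},$$
for which $(\yy_n)$ is normalized. Build $\WW$ with $p_n=2$. Since \eqref{test} fails for every $q$, the basis of $\WW$ satisfies neither conclusion.

It remains to see that $\WW\simeq\ell_2\oplus\YY$ is crudely finitely representable in $\XX$. The space $\YY$ is. For each finite-dimensional $E\subset\XX$, there is a finite-codimensional $Z\subset\XX$ with $\|e+z\|\ge\|e\|/2$ for all $e\in E$ and $z\in Z$. By Dvoretzky's theorem, $Z$ contains $2$-isomorphic copies of every $\ell_2^n$. So the spaces $\ell_2^n\oplus E$ embed uniformly in $\XX$, which proves the claim.
\end{proof}

For the next two examples we use a Babenko-type basis of Hilbert space; such bases were first applied to quasi-greedy bases with large conditionality constants in \cite{GW}. Fix $0<\alpha<1$. On the unit circle, let $w(z)=|(1-z)/(1+z)|^\alpha$, and let $\yy_n$ be the normalization of $z^n$ in $L_2(w)$, for $n\in\NN$. Let $\YY_\alpha$ be the closed span of $(\yy_n)$ over the scalar field.

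\begin{lemma}\label{babenko}
The sequence $(\yy_n)$ is a Schauder basis of $\YY_\alpha$ with constant $\bb\le1/(1-\alpha)$. For every interval $I$ of $N$ positive integers,
$$\Big\|\sum_{n\in I}\yy_n\Big\|\lesssim N^{(1-\alpha)/2},\qquad \Big\|\sum_{n\in I}(-1)^n\yy_n\Big\|\gtrsim N^{(1+\alpha)/2},$$
with constants that depend only on $\alpha$.
\end{lemma}

\begin{proof}
We follow the argument of Helson and Szeg\H{o} \cite{HS}. Let $\theta=\pi\alpha/2$. The function $\Phi=((1-z)/(1+z))^\alpha$ belongs to $H^1$ and equals $we^{\pm i\theta}$ almost everywhere on the circle. Hence $|w-\Phi\cos\theta|=w\sin\theta$. If $g=\sum_{n\le m}c_nz^n$ and $h=\sum_{n>m}c_nz^n$ are polynomials, then $\int h\bar g\,\Phi=0$, and so
$$\Big|\int h\bar g\,w\Big|=\Big|\int h\bar g\,(w-\Phi\cos\theta)\Big|\le\sin\theta\,\|g\|\,\|h\|.$$
It follows that $\|g+h\|\ge\cos\theta\,\|g\|\ge(1-\alpha)\|g\|$.

The upper estimate follows by integrating $|\sum_{n\in I}z^n|^2\le\min\{N^2,4|1-z|^{-2}\}$ against $w$. For the lower one, note that $|\sum_{n\in I}(-z)^n|\gtrsim N$ when $|1+z|\le1/N$. The integral of $w$ over that arc is of order $N^{\alpha-1}$.
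\end{proof}

Recall that, in Hilbert space, Theorems~\ref{main} and~\ref{embedding} and Corollary~\ref{cond} hold with $q=76K$. The next result shows that only the numerical constant can be improved.

\begin{proposition}\label{sharp}
For each $K>36$, the space $\ell_2$ has a $K$-quasi-greedy basis such that, for every $1\le q<K/18$, the TGA fails to have bounded $q$-variation and the coefficient transform is not bounded into $d_q(\varphi_l)$. Moreover, $\mathbf k_m\gtrsim(\log m)^{1-36/K}$.
\end{proposition}

\begin{proof}
Take $\alpha=1-36/K$, $\YY=\YY_\alpha$ and $p_n=2$. Then $\WW$ is a Hilbert space. By Lemmas~\ref{dkk} and~\ref{babenko}, its basis is $K$-quasi-greedy, and \eqref{test} forces $q\ge2/(1-\alpha)=K/18$.

Let $E$ be the union of the sets $\sigma_n$ with $n\le N$ even. Then $|E|\le4^{N+1}$ and $2P_E(F_N)-F_N=\sum_{n\le N}(-1)^nv_n$. By Lemma~\ref{babenko}, $2\|P_E\|+1\gtrsim N^\alpha$, which gives the bound on $\mathbf k_m$.
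\end{proof}

Dilworth and Mitra \cite{DM} found a quasi-greedy basis of $\ell_1$ whose dual basis is not quasi-greedy. The same can happen in a superreflexive space, so the duality argument of \cite{ABW} does not extend to all quasi-greedy bases. Recall that a basis is \emph{unconditional for constant coefficients} if $\|\Ind_{\varepsilon,A}\|\le C\|\Ind_{\varepsilon',A}\|$ for all $A$, $\varepsilon$ and $\varepsilon'$. Every quasi-greedy basis has this property \cite{Wo}.

\begin{proposition}\label{dual}
There is a uniformly convex space with a quasi-greedy basis whose dual basis is not unconditional for constant coefficients.
\end{proposition}

\begin{proof}
Take $\YY=\YY_{1/2}$, and let $p_n=1+2^k/n$ for $n\in I_k:=[2^k,2^{k+1})\cap\NN$, $k\ge0$. The spaces $\ell_p$ with $3/2\le p\le2$ have a common modulus of convexity, so $\WW$ is uniformly convex. Its basis is quasi-greedy by Lemma~\ref{dkk}.

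Let $N=2^k$. For $n\in I_k$ we have $2^n/|\sigma_n|=2^{-N}$. Hence, for any signs $\eta_n$, the functional $2^N\sum_{n\in I_k}\eta_n\beta_n$ is an indicator sum of the dual basis over $\bigcup_{n\in I_k}\sigma_n$. Its norm is $2^N\|\sum_{n\in I_k}\eta_n\yy_n^*\|$. By the parallelogram law, some choice of signs gives $\|\sum_{n\in I_k}\eta_n\yy_n^*\|\le2\bb\sqrt N$. On the other hand, Lemma~\ref{babenko} gives
$$\Big\|\sum_{n\in I_k}\yy_n^*\Big\|\ge N\Big\|\sum_{n\in I_k}\yy_n\Big\|^{-1}\gtrsim N^{3/4}.$$
Letting $k\to\infty$ completes the proof.
\end{proof}

\section{Open questions}

For a superreflexive space $\XX$, let $q(\XX,K)$ be the infimum of the exponents $q$ such that the TGA has bounded $q$-variation for every $K$-quasi-greedy basis of a subspace of $\XX$. We have shown that $q(\XX,K)=O(K^s)$ in general, and that $q(\XX,K)=O(K)$ in UMD spaces.

\medskip
\textbf{Question 1.} Is $q(\XX,K)=O(K)$ for every superreflexive space $\XX$?
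\medskip

In Hilbert space, our bounds read $K/18\le q(\ell_2,K)\le76K$ for $K>36$.

\medskip
\textbf{Question 2.} Does $q(\ell_2,K)/K$ converge as $K\to\infty$, and if so, to what limit?

\begin{thebibliography}{99}

\bibitem{AABB} F. Albiac, J. L. Ansorena, M. Berasategui and P. M. Bern\'a, \emph{Isometric renormings for greedy bases in Banach spaces, with applications to the Haar system in $L_p[0,1]$, $1<p<\infty$}, arXiv:2603.21733.

\bibitem{AABW} F. Albiac, J. L. Ansorena, P. M. Bern\'a and P. Wojtaszczyk, \emph{Greedy approximation for biorthogonal systems in quasi-Banach spaces}, Dissertationes Math. 560 (2021), 1--88.

\bibitem{AADK} F. Albiac, J. L. Ansorena, S. J. Dilworth and D. Kutzarova, \emph{Building highly conditional almost greedy and quasi-greedy bases in Banach spaces}, J. Funct. Anal. 276 (2019), 1893--1924.

\bibitem{AAGHR} F. Albiac, J. L. Ansorena, G. Garrig\'os, E. Hern\'andez and M. Raja, \emph{Conditionality constants of quasi-greedy bases in super-reflexive Banach spaces}, Studia Math. 227 (2015), 133--140.

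\bibitem{AAT} F. Albiac, J. L. Ansorena and V. Temlyakov, \emph{Twenty-five years of greedy bases}, J. Approx. Theory 307 (2025); arXiv:2405.20939.

\bibitem{AAW} F. Albiac, J. L. Ansorena and P. Wojtaszczyk, \emph{Conditional quasi-greedy bases in non-superreflexive Banach spaces}, Constr. Approx. 49 (2019), 103--122.

\bibitem{ABW} J. L. Ansorena, G. Bello and P. Wojtaszczyk, \emph{Lorentz spaces and embeddings induced by almost greedy bases in superreflexive Banach spaces}, Israel J. Math. 255 (2023), 621--644.

\bibitem{BBDK} M. Berasategui, P. M. Bern\'a, S. J. Dilworth and D. Kutzarova, \emph{Summability methods for the greedy algorithm in Banach spaces}, arXiv preprint, April 2025.

\bibitem{DKK} S. J. Dilworth, N. J. Kalton and D. Kutzarova, \emph{On the existence of almost greedy bases in Banach spaces}, Studia Math. 159 (2003), 67--101.

\bibitem{DKKT} S. J. Dilworth, N. J. Kalton, D. Kutzarova and V. N. Temlyakov, \emph{The thresholding greedy algorithm, greedy bases, and duality}, Constr. Approx. 19 (2003), 575--597.

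\bibitem{DM} S. J. Dilworth and D. Mitra, \emph{A conditional quasi-greedy basis of $\ell_1$}, Studia Math. 144 (2001), 95--100.

\bibitem{GW} G. Garrig\'os and P. Wojtaszczyk, \emph{Conditional quasi-greedy bases in Hilbert and Banach spaces}, Indiana Univ. Math. J. 63 (2014), 1017--1036.

\bibitem{GG} V. I. Gurari\u{\i} and N. I. Gurari\u{\i}, \emph{Bases in uniformly convex and uniformly smooth Banach spaces}, Izv. Akad. Nauk SSSR Ser. Mat. 35 (1971), 210--215.

\bibitem{HS} H. Helson and G. Szeg\H{o}, \emph{A problem in prediction theory}, Ann. Mat. Pura Appl. 51 (1960), 107--138.

\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis, \emph{Analysis in Banach spaces, Vol. I}, Springer, 2016.

\bibitem{J} R. C. James, \emph{Super-reflexive spaces with bases}, Pacific J. Math. 41 (1972), 409--419.

\bibitem{JSW} R. L. Jones, A. Seeger and J. Wright, \emph{Strong variational and jump inequalities in harmonic analysis}, Trans. Amer. Math. Soc. 360 (2008), 6711--6742.

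\bibitem{KT} S. V. Konyagin and V. N. Temlyakov, \emph{A remark on greedy approximation in Banach spaces}, East J. Approx. 5 (1999), 365--379.

\bibitem{MA} A. Marcos and J. L. Ansorena, \emph{Isometrically greedy renormings of bidemocratic unconditional bases of Banach spaces}, arXiv:2611.24359.

\bibitem{Pe} A. Pe{\l}czy\'nski, \emph{A note on the paper of I. Singer ``Basic sequences and reflexivity of Banach spaces''}, Studia Math. 21 (1962), 371--374.

\bibitem{P1} G. Pisier, \emph{Martingales with values in uniformly convex spaces}, Israel J. Math. 20 (1975), 326--350.

\bibitem{P2} G. Pisier, \emph{Martingales in Banach spaces}, Cambridge University Press, 2016.

\bibitem{S} I. Singer, \emph{Basic sequences and reflexivity of Banach spaces}, Studia Math. 21 (1962), 351--369.

\bibitem{Wo} P. Wojtaszczyk, \emph{Greedy algorithm for general biorthogonal systems}, J. Approx. Theory 107 (2000), 293--314.

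\end{thebibliography}

\end{document}
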